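\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\om}{\omega}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Inductive systems for classical groups]{Asymptotic branching rules and
inductive systems for classical groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The inductive systems of representations in the defining characteristic $p$
are classified for the groups $SL_\infty(K)$, $SU_\infty(K)$, $Sp_\infty(K)$,
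and (for $p>2$) $Spin_\infty(K)$ over an arbitrary field $K$. Each system is a
finite union of indecomposable ones, and the latter are parametrized by
dominant weights and prime tensor ideals of tilting modules for the Howe dual
groups. The minimal systems are listed explicitly, which solves a problem of
Baranov and Suprunenko. For locally finite $K$ the primitive and the maximal
ideals of the modular group algebras are determined.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper deals with the restrictions of modular irreducible representations
of a classical group to naturally embedded subgroups of much smaller rank.
Let $F$ be an algebraically closed field of characteristic $p>0$, and let
$\Gamma_3\subset\Gamma_4\subset\dots$ be groups with union $\Gamma$ (we start
from 3 to avoid small ranks). All $\Gamma_n$-modules are finite-dimensional
over $F$. For a $\Gamma_n$-module $M$ and $k\le n$ denote by $\Irr_kM$ the set
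of composition factors of its restriction to $\Gamma_k$. An {\em inductive
system} $\Psi$ for $\Gamma$ is a sequence of finite nonempty sets $\Psi_n$ of
irreducible $\Gamma_n$-modules such that
$\Psi_n=\bigcup_{L\in\Psi_{n+1}}\Irr_nL$. It is {\em minimal} if it has no
proper subsystems, and {\em indecomposable} if it is not a union of two proper
subsystems. The system $\Psi\otimes\Psi'$ consists of the composition factors
of the modules $L\otimes L'$ with $L\in\Psi_n$, $L'\in\Psi'_n$.

Zalesskii \cite{Z1,Z2} proposed inductive systems as an asymptotic substitute
for the branching rules. He showed that for finite $\Gamma_n$ they describe the
semiprimitive ideals of the group algebra of $\Gamma$. For the classical groups
in characteristic 0 all systems were found by Zhilinskii \cite{Zh} (see
\cite{PP} for an account). In positive characteristic only special classes have
been described, and the problem of finding the minimal systems for $Sp_\infty$,
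pointed out by Baranov and Suprunenko \cite{BS1}, has remained open. We classify
all systems and list the minimal ones.

We consider three series of groups $G_n$. Each comes with a dual series
$H_m$, $m\ge0$, and an $H_m$-module $E$:
$$
\begin{array}{llll}
{\rm(A)}& G_n=SL_{2n}(F), & H_m=GL_m(F), & E=F^m\oplus(F^m)^*;\\
{\rm(C)}& G_n=Sp_{2n}(F), & H_m=Sp_{2m}(F), & E=F^{2m};\\
{\rm(D)}& G_n=Spin_{2n}(F),\ p>2, & H_m=O_m(F), & E=F^m.
\end{array}
$$
The groups $SL_{2n+1}$ and $Spin_{2n+1}$ lie between consecutive members of
these series and give nothing new. Over perfect fields of characteristic 2 one
has $Spin_{2n+1}\cong Sp_{2n}$ as abstract groups.

The natural $G_n$-module $V_n$ has a basis $e_1,\dots,e_n,e_{-n},\dots,e_{-1}$,
hyperbolic in cases (C) and (D), and the subgroup $G_k$ acts on the span of the
middle $2k$ vectors. The weights $\varepsilon_i$ and the fundamental weights
$\om_i$ are labeled as usual, and $L_n(\lambda)$ is the irreducible $G_n$-module
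with highest weight $\lambda$. In case (A) set $\om_i^*=\om_{2n-i}$. A
{\em stable weight} $\nu$ is a finite formal sum of symbols $\om_i$ (and
$\om_i^*$ in case (A)). It defines a dominant weight of $G_n$ for all large $n$.
The set $\cL(\nu)_k=\Irr_kL_n(\nu)$ does not depend on $n$ for large $n$
(Theorem~\ref{prod}), and we get an inductive system $\cL(\nu)$.

The indecomposable tilting $H_m$-modules $T=T(\sigma)$ are labeled as in the
table below, where $\sigma'$ is the transposed partition. Put
$s(T)=\max_i|\sigma_i|$. For $n\ge s(T)$ the table defines a dominant weight
$\kappa_n(T)$ of $G_n$ (here $\om_0=\om_{2n}=0$).
$$
\begin{array}{lll}
 &\sigma&\kappa_n(T)\\[2pt]
{\rm(A)}&\text{integers }\sigma_1\ge\dots\ge\sigma_m&
 \sum_{i=1}^m\om_{n+\sigma_i}\\[2pt]
{\rm(C)}&\text{a partition with }\sigma_1'\le m&
 \sum_{i=1}^m\om_{n-\sigma_i}\\[2pt]
{\rm(D)}&\text{a partition with }\sigma_1'+\sigma_2'\le m&
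 \sum_{i=1}^n(\frac m2-\sigma'_{n+1-i})\varepsilon_i
\end{array}
$$

An {\em ideal} for $H_m$ (a thick tensor ideal) is a class of tilting modules
closed under direct sums, direct summands, and tensoring with tilting modules.
The ideal generated by $U$ is denoted by $\la U\ra$. A proper ideal $P$ is
{\em prime} if $U\otimes U'\in P$ forces $U\in P$ or $U'\in P$; the zero ideal
is prime. Our first result is the following branching rule.

\begin{theorem}\label{br}
For each stable weight $\nu$ and each $k\ge3$ there is $N$ with the following
property. If $m\ge0$, $T$ is an indecomposable tilting $H_m$-module, and
$n\ge s(T)+N$, then
$$
\Irr_kL_n(\nu+\kappa_n(T))=
\bigcup_{A,\,U}\Irr_k\bigl(A\otimes L_k(\kappa_k(U))\bigr).
$$
Here $A$ runs over $\cL(\nu)_k$ and $U$ over the indecomposable tilting
$H_m$-modules with $s(U)\le k$ and $T\in\la U\ra$. For $\nu=0$ one can take
$N=2k$.
\end{theorem}

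For a prime ideal $P$ for $H_m$ set
\begin{gather*}
\cR(m,P)_n=\{L_n(\kappa_n(T))\mid T\notin P,\ s(T)\le n\},\\
\Theta(\nu,m,P)=\cL(\nu)\otimes\cR(m,P).
\end{gather*}

\begin{theorem}\label{rat}
Consider the inductive systems of rational modules for the groups $G_n$.

{\rm(i)} The indecomposable systems are exactly the systems $\Theta(\nu,m,P)$,
and distinct triples $(\nu,m,P)$ give distinct systems. Moreover,
$\Theta(\nu,m,P)\subset\Theta(\nu,m,P')$ if and only if $P\supset P'$.

{\rm(ii)} The systems satisfy the descending chain condition, and each system
$\Psi$ is a finite union of indecomposable ones. There is $k=k(\Psi)$ such that
for all $n\ge k$ the set $\Psi_n$ consists of all irreducible modules $L$ with
$\Irr_kL\subset\Psi_k$.
\end{theorem}

Ideals of tilting modules are the subject of the theory of weight cells, see
\cite{An,AHR}. We do not enumerate them here. By Theorem~\ref{rat}(i) they have
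to appear in any classification of inductive systems, and the explicit results
below do not require such an enumeration. For example, in case (C) the prime
ideals for $H_1=SL_2$ are $0$ and $\la T(p^t-1)\ra$, $t\ge1$. The corresponding
systems and the systems $\cL(\om_s)$ are the indecomposable systems of
fundamental representations found in \cite[Theorem~1.3]{BS1}.

Now let $K$ be any subfield of $F$ and $\Gamma_n=G_n(K)$. In case (A) we also
allow $\Gamma_n$ to be the group $SU_{2n}$ of Witt index $n$ associated with a
separable quadratic extension $K'/K$. Denote by $Z$ the centre of $\Gamma$. It
has order 2 in case (D) and is trivial otherwise. A field embedding
$\phi:K\to F$ turns a rational $G_n$-module $M$ into a $\Gamma_n$-module
$M^\phi$; in the unitary case we fix an extension of each $\phi$ to $K'$.

Call an indecomposable tilting module $T$ {\em restricted} if $\kappa_n(T)$ is
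$p$-restricted for $n\ge s(T)+2$ (this does not depend on $n$). Call
$\Theta(\nu,m,P)$ {\em restricted} if $\nu$ is $p$-restricted and for each
$U\notin P$ there is a restricted $T\in\la U\ra$ outside $P$. For $m<p$ the
second condition always holds. If $K$ is finite and $\chi$ is a character of
$Z$, let $\cA^\chi_n$ be the set of all irreducible $\Gamma_n$-modules on which
$Z$ acts by $\chi$.

\begin{theorem}\label{fld}
The indecomposable inductive systems for $\Gamma$ are the systems $\cA^\chi$
(for finite $K$ only) and the systems
\begin{equation}\label{eqsys}
\bigotimes_{\phi:K\to F}\Theta(\nu_\phi,m_\phi,P_\phi)^\phi
\end{equation}
where all factors are restricted and $\nu_\phi=0$, $m_\phi=0$ for almost all
$\phi$. These systems are pairwise distinct. The assertions of
Theorem~\ref{rat}{\rm(ii)} hold for $\Gamma$.
\end{theorem}

Set $\Phi^m_k=\Irr_kL_n(m\om_n)$ for $n\ge2k$. By Theorem~\ref{br} with trivial
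$T$, this defines an inductive system $\Phi^m$. Put
$$
\Delta=\begin{cases}
\{0\}&\text{in case (A)},\\
\{0,1\}&\text{in case (C) with }p=2,\\
\{0,1,\dots,p-2\}&\text{in case (C) with }p>2,\\
\{0,1,\dots,p-1\}\setminus\{2\}&\text{in case (D)}.
\end{cases}
$$

\begin{theorem}\label{min}
{\rm(i)} The minimal inductive systems for $\Gamma$ are the systems
$\bigotimes_\phi(\Phi^{m_\phi})^\phi$ with $m_\phi\in\Delta$ and $m_\phi=0$ for
almost all $\phi$. They are pairwise distinct, and the restrictions of their
modules to all subgroups $\Gamma_k$ are completely reducible.

{\rm(ii)} The minimal systems of rational modules are the systems $\Phi^m$ such
that all $p$-adic digits of $m$ lie in $\Delta$.

{\rm(iii)} For $0\ne m\in\Delta$ the set $\Phi^m_n$ consists of the modules
$L_n(\kappa_n(T(\sigma)))$ where $\sigma_1\le n$ and the label $\sigma$ is as
follows:
$$
\begin{array}{ll}
{\rm(C)},\ 2m\le p:&\sigma_1+\sigma_2\le p-2m;\\
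{\rm(C)},\ 2m>p:&\sigma_1+\sigma_2\le2p-2m\text{ and }
 \sigma_1'+\sigma_2'\le2m-p+2,\\
 &\text{or }\sigma=(2p-2m,1^{2m-p});\\
{\rm(D)},\ m\text{ odd}:&2\sigma_1\le p-m;\\
{\rm(D)},\ m\text{ even}:&\sigma_1+\sigma_2\le p-m+2,
 \text{ or }\sigma=(p-m+2,1^{m-2}).
\end{array}
$$
\end{theorem}

For an inductive system $\Psi$ let $I(\Psi)$ be the ideal of those elements of
$F\Gamma$ that annihilate all modules of $\Psi_n$ for all large $n$.

\begin{theorem}\label{ide}
Let $K$ be algebraic over ${\mathbb F}_p$.

{\rm(i)} The primitive ideals of $F\Gamma$ are the ideals $J_\chi$ generated by
the elements $z-\chi(z)$, $z\in Z$, and the ideals $I(\Psi)$ with $\Psi$ as in
{\rm(\ref{eqsys})}. They are pairwise distinct. The maximal ideals are the
ideals $I(\Psi)$ with $\Psi$ as in Theorem~\ref{min}{\rm(i)}.

{\rm(ii)} Let $|K|=p^a$. Then the semiprimitive ideals of $F\Gamma$ satisfy the
ascending chain condition and are finite intersections of primitive ideals.
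The number of maximal ideals is $1$ in case {\rm(A)}, $2^a$ in case {\rm(C)}
with $p=2$, and $(p-1)^a$ otherwise.
\end{theorem}

For type $A$ over algebraically closed and locally finite fields the minimal
systems were found by Baranov and Suprunenko \cite{BS2}. In case (C) the system
$\Phi^{(p-1)/2}$ is due to Zalesskii and Suprunenko \cite{ZS}, and $\Phi^1$
appears in \cite{BS1}. Baranov, Osinovskaya, and Suprunenko \cite{BOS}
classified the rational systems with bounded weight multiplicities. They also
proved that an indecomposable rational system is a product of Frobenius twists
of systems generated by $p$-restricted modules; Theorem~\ref{fld} identifies the
factors. For the finitary symmetric group the maximal ideals were determined by
Baranov and Kleshchev \cite{BK} for $p>2$ and by Coulembier \cite{Co} for $p=2$.
The latter paper relates inductive systems for that group to ideals of tilting
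$GL_m$-modules.

Our proofs have two main ingredients. The first is the modular Howe duality of
Donkin \cite{Do} and of Adamovich and Rybnikov \cite{AR}. The idea of using it
to study irreducible modules through tilting modules for the dual group comes
from \cite{MP,Mc}. In Section~\ref{s2} it yields Theorem~\ref{br} for $\nu=0$.
The second is a tensor product theorem for restrictions (Theorem~\ref{prod}):
if the supports of $\nu$ and $\kappa$ are far apart, then $L_n(\nu+\kappa)$ and
$L_n(\nu)\otimes L_n(\kappa)$ have the same annihilator in $FG_k$. Inductive
systems are classified in Sections~\ref{s4} and~\ref{s5}, and ideals in
Section~\ref{s6}.

We fix some more notation. The weights $\om_i$ and $\om_i^*$, $i\le n$, have
{\em depth} $i$. For $N\le n$ a dominant weight is {\em $N$-deep} if it is a sum
of fundamental weights of depth at least $N$. For $L=L_n(\lambda)$ let
$\delta(L)=\delta(\lambda)$ be the value of $\lambda$ on the coroot of the
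maximal root. This is the largest value of the weights of $L$ on the coroot of
any long root. Hence $\delta(L)$ is the maximum of $\delta$ on $\Irr_kL$, and
the composition factors of $L\otimes L'$ have $\delta\le\delta(L)+\delta(L')$.
On the fundamental weights $\delta$ equals 1 or 2.

\section{The tilting modules for the dual groups}\label{s2}

In this section $H=H_m$ and $X=\wedge E$. An $O_m$-module is called tilting if
its restriction to $SO_m$ is tilting. For general facts on tilting modules see
\cite{Ja}, and \cite{BoT} for $O_m$. If $M$ is a tilting module, the irreducible
$\End_HM$-modules correspond to the isomorphism classes of indecomposable
summands $T$ of $M$. We call them the {\em multiplicity spaces} and denote them
by $M_T$. For an idempotent $e\in\End_HM$ the dimension of $eM_T$ is the
multiplicity of $T$ as a summand of $eM$. Set $\hat G_n=GL_{2n}(F)$ in case (A)
and $\hat G_n=G_n$ otherwise.

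\begin{theorem}[\cite{AR}; see also \cite{Do,Mc,BoT}]\label{howe}
The module $X$ is tilting. The indecomposable summands of
$X^{\otimes n}=\wedge(E\otimes F^n)$ are the modules $T$ with $s(T)\le n$. The
group $\hat G_n$ acts rationally on $X^{\otimes n}$, its subgroup $\hat G_k$
acting on $k$ of the tensor factors, and its image spans $\End_HX^{\otimes n}$.
As a $G_n$-module, the multiplicity space of $T$ is $L_n(\kappa_n(T))$.

In cases {\rm(C)} and {\rm(D)} the weight space of weight
$\sum(\frac12\dim E-c_i)\varepsilon_i$ is
$\wedge^{c_1}E\otimes\dots\otimes\wedge^{c_n}E$, and the root subgroups for the
roots $\varepsilon_i-\varepsilon_j$ generate the natural action of $SL(F^n)$.
\end{theorem}

The next lemma is read off from the table in Section~\ref{s1}.

\begin{lemma}\label{lab}
For $2\le N\le n$ the map $\kappa_n$ is a bijection from the indecomposable
tilting modules $T$ with $s(T)\le n-N$ onto the $N$-deep weights $\kappa$ with
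$\delta(\kappa)=m$. Always $\delta(\kappa_n(T))\le m$, and the inequality is
strict if $s(T)=n$. If $s(T)<n$ and $\kappa_n(T)=\kappa_n(T')$, then
$T\cong T'$.
\end{lemma}

The following facts are well known; we include the short proofs.

\begin{lemma}\label{ideal}
{\rm(i)} One has $T\in\la U\ra$ if and only if the evaluation map
$U\otimes U^*\otimes T\to T$ is a split epimorphism. Hence
$\la U\ra\cap\la U'\ra=\la U\otimes U'\ra$.

{\rm(ii)} Every ideal has the form $\la U\ra$.
\end{lemma}

\begin{proof}
(i) The modules $T$ for which the map splits form an ideal. It contains $U$ and
lies in $\la U\ra$. If $T\in\la U\ra\cap\la U'\ra$, then $T$ is therefore a
summand of $U\otimes U^*\otimes U'\otimes U'^*\otimes T$.

(ii) An ideal is determined by the ring ideal it spans in the split Grothendieck
ring of tilting modules. So it suffices to show that this commutative ring is
finitely generated. In case (A) it is the character ring of $GL_m$. In the other
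cases $\bigotimes_i\wedge^{\sigma_i'}E$ is the weight space of weight
$\kappa_n(T(\sigma))$ in $X^{\otimes n}$. It contains $T(\sigma)$ once, and its
other summands $T'$ have $\kappa_n(T')>\kappa_n(T(\sigma))$. By induction, the
ring is generated by the classes of the modules $\wedge^iE$.
\end{proof}

For a tilting module $M$ and $x\in\End_HM$ one has
$\tr x=\sum_T\dim T\cdot\tr(x|M_T)$. Therefore
\begin{equation}\label{eqtr}
\tr(xy)=0\text{ for all }y\in\End_HM\iff
xM_T=0\text{ whenever }p\nmid\dim T.
\end{equation}
By Lemma~\ref{ideal}(i), the trivial module lies in $\la M\ra$ if and only if
some endomorphism of $M$ has nonzero trace. So there is a largest proper ideal
$P_m$. It is prime, and an indecomposable $T$ lies outside $P_m$ if and only if
$p\nmid\dim T$ (cf.\ \cite{BC}).

\begin{proposition}\label{stable}
The set $\Irr_kL_n(\kappa_n(T))$ consists of the modules $L_k(\kappa_k(U))$
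such that $s(U)\le k$ and $T$ is a summand of $U\otimes X^{\otimes(n-k)}$. If
$n\ge s(T)+2k$, the latter condition is equivalent to $T\in\la U\ra$.
\end{proposition}

\begin{proof}
The group $\hat G_k$ acts through $\End_HX^{\otimes k}$. Let $e$ be a primitive
idempotent of this algebra with image $U$. The multiplicity of the corresponding
irreducible module in $(X^{\otimes n})_T$ is $\dim e(X^{\otimes n})_T$. This is
the multiplicity of $T$ in $eX^{\otimes n}=U\otimes X^{\otimes(n-k)}$, which
proves the first claim.

Let $T\in\la U\ra$ and $n\ge s(T)+2k$. The module $X$ is selfdual and has a
trivial summand. Since $k+s(T)\le n-k$, the module $U^*\otimes T$ is a summand
of $X^{\otimes(n-k)}$. It remains to apply Lemma~\ref{ideal}(i).
\end{proof}

If $T\notin P$ is a summand of $U\otimes X$, then $U\notin P$. Also, $U$ is a
summand of $U\otimes X$. Hence $\cR(m,P)$ is an inductive system. Taking
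trivial $T$ in Proposition~\ref{stable}, we get
\begin{equation}\label{eqphi}
\Phi^m=\cR(m,P_m)\subset\cR(m,P)\quad\text{for every prime }P.
\end{equation}

We next describe $P_m$ for $m<p$. For $Sp_{2m}$ the prime $p$ may be smaller
than the Coxeter number. In that case we pass to an orthogonal group by means of
the trace on the Brauer algebra, in the spirit of Wenzl \cite{We}.

\begin{proposition}\label{negl}
Let $0<m<p$, and let $\Sigma(H)$ be the set of labels $\sigma$ with
$p\nmid\dim T(\sigma)$. If $m\notin\Delta$, then $\Sigma(H)$ is infinite. If
$m\in\Delta$, it is the finite set given in the table of
Theorem~\ref{min}{\rm(iii)}.
\end{proposition}

\begin{proof}
The group $GL_m$ has infinitely many one-dimensional modules, and $O_2$ has
infinitely many irreducible two-dimensional ones. All of them are tilting. The
case of $O_1$ is clear.

If $p$ is at least the Coxeter number of a connected semisimple group, then
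$p\nmid\dim T(\mu)$ if and only if $\la\mu+\rho,\alpha^\vee\ra<p$ for all
positive roots $\alpha$ \cite{GM}. This settles the case of $Sp_{2m}$ with
$2m\le p$. Let $H=O_m$, $m\ge3$. Replace the first column of $\sigma$ by one of
length $\min(\sigma_1',m-\sigma_1')$ and call the result $\bar\sigma$. The
restriction of $T(\sigma)$ to $SO_m$ is the indecomposable tilting module with
highest weight $\bar\sigma$, or the sum of this module and its conjugate. So
the condition is $2\bar\sigma_1\le p-m$ for odd $m$ and
$\bar\sigma_1+\bar\sigma_2\le p-m+2$ for even $m$. One can replace $\bar\sigma$
by $\sigma$ here, except for $\sigma=(p-m+2,1^{m-2})$ with even $m$. This gives
the table.

Finally, let $H=Sp_{2m}$ with $2m>p$. Put $c=2p-2m$ and $H'=O_c$. Then $p$ is
odd and $2\le c<p$. All labels for $H$ and $H'$ have fewer than $p$ parts and so
are $p$-regular. Denote by $D^\sigma$ the usual irreducible module for the
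symmetric group.

For either group, consider the grading of the multiplicity space of $T(\sigma)$
in $\wedge(E\otimes F^n)$, with $n$ large. By Theorem~\ref{howe}, only the
degrees $|\sigma|,|\sigma|+2,\dots$ occur. By Smith's theorem \cite{Sm}, the
component of degree $|\sigma|$ is the irreducible $GL(F^n)$-module with highest
weight $\sigma'$. The Schur functor sends it to $D^\sigma\otimes\sgn$
\cite[6.4]{Gr}. On the subspace $E^{\otimes r}\subset\wedge(E\otimes F^n)$ a
permutation of the first $r$ basis vectors of $F^n$ acts as the permutation of
the factors times its sign. Thus $T(\sigma)$ occurs in $E^{\otimes r}$ only if
$r-|\sigma|$ is even and nonnegative, and for $r=|\sigma|$ its multiplicity
space is $D^\sigma$ with respect to permutations of the factors.

Since $c=-2m$ in $F$, the Brauer algebra $B_r$ with parameter $c$ maps onto the
endomorphism algebra of $E^{\otimes r}$ for both groups \cite{DP}. For $H'$
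permutations act in the usual way, and for $H$ they are multiplied by their
signs. A diagram whose closure has $l$ loops has trace $c^l$ for $H'$ and
$(-1)^rc^l$ for $H$. So the two trace forms on $B_r$ have the same radical. By
(\ref{eqtr}), the multiplicity spaces of the summands of dimension prime to $p$
form the same set of irreducible $B_r$-modules for $H$ and $H'$.

A contraction of two adjacent factors, divided by $c$, is an idempotent of
$B_r$ with image $E^{\otimes(r-2)}$. Hence it kills the multiplicity space of a
summand $T(\sigma)$ if and only if $|\sigma|=r$. We obtain a bijection
$\tau\mapsto\sigma$ from $\Sigma(H')$ onto $\Sigma(H)$ determined by
$D^\sigma\cong D^\tau\otimes\sgn$.

If $m=p-1$, then $c=2$ and both sets are infinite. Let $c\ge4$. If
$\tau_1+\tau_2\le p-c+2$ and $\tau_1'+\tau_2'\le c$, then $\tau_1+\tau_1'-1<p$.
So $\tau$ is a $p$-core and $\sigma=\tau'$. The remaining label is
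$\tau=(p-c+2,1^{c-2})$. One has $D^{(p-j,1^j)}\cong\wedge^jD$ for $j\le p-2$,
where $D=D^{(p-1,1)}$ is selfdual of dimension $p-2$ and has determinant $\sgn$
\cite{Pe}. Therefore $\sigma=(c,1^{p-c})$, as required.
\end{proof}

\section{Branching rules and the matrix coefficients of the restrictions}
\label{s3}

For a rational $G_n$-module $M$ let $\cf_kM$ be the space spanned by the
restrictions of its matrix coefficients to $G_k$. This space determines the
annihilator of $M$ in $FG_k$, and hence $\Irr_kM$. Clearly,
$\cf_k(M\otimes M')=\cf_kM\cdot\cf_kM'$.

Let $f_\lambda$ be the diagonal coefficient of $L_n(\lambda)$ at the highest
weight vector. Comparing values on the big cell, we get
$f_{\lambda+\mu}=f_\lambda f_\mu$. For $i\le n-2$ the value $f_{\om_i}(h)$ is the
minor of $h$ on $V_n$ with rows and columns $1,\dots,i$. In case (A) the value
$f_{\om_i^*}(h)$ is the minor of $h^{-1}$ with rows and columns $-1,\dots,-i$.
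Since $L_n(\lambda)$ is irreducible, $\cf_kL_n(\lambda)$ is spanned by the
functions $g\mapsto f_\lambda(agb)$, where $(a,b)$ runs over any dense subset of
$G_n\times G_n$.

Define the {\em $r$-corner} of $h\in G_n$ to be the matrix
$(h_{ij})_{1\le i,j\le r}$. In case (A) it is the pair consisting of this matrix
and $((h^{-1})_{-i,-j})_{1\le i,j\le r}$. In matrix formulas an element
$g\in G_k$ stands for its matrix on $V_k$.

\begin{lemma}\label{corner}
Let $n\ge k+2r$. As $a$ and $b$ run over $G_n$, the functions on $G_k$ sending
$g$ to the $r$-corner of $agb$ are exactly the functions $AgB+C$. Here $A$, $B$,
and $C$ are arbitrary matrices of sizes $r\times2k$, $2k\times r$, and
$r\times r$. In case {\rm(A)} one gets exactly the pairs
$(AgB+C,\,A'g^{-1}B'+C')$ with six arbitrary matrices of these sizes.
\end{lemma}

\begin{proof}
Write $V_n=V_k\oplus W$ with $G_k$ acting trivially on $W$. Then $\dim W\ge4r$.

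In cases (C) and (D) normalize the form by $(e_{-i},e_i)=1$ for $i>0$. Then
$(agb)_{ij}=(u_i,gv_j)$ with $u_i=a^{-1}e_{-i}$ and $v_j=be_j$. By Witt's
theorem, $(u_i)$ and $(v_j)$ are arbitrary bases of totally isotropic
$r$-dimensional subspaces. The components of these vectors in $V_k$ give $A$ and
$B$, and the products of their components in $W$ give $C$. The space $W$
contains $2r$ independent vectors with any prescribed alternating (respectively,
symmetric) Gram matrix: take $x_i+\sum_j\beta_{ij}y_j$ for $2r$ hyperbolic pairs
$x_i,y_i$. So we may choose the components in $V_k$ arbitrarily, and then choose
those in $W$ to secure isotropy and to get any $C$.

In case (A) the entries are $\xi_i(gv_j)$ and $\xi_i'(g^{-1}v_j')$, where
$$
v_j=be_j,\quad \xi_i'=e_{-i}^*b^{-1},\quad v_j'=a^{-1}e_{-j},\quad
\xi_i=e_i^*a.
$$
The only conditions are that each of the four families is independent and that
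$\xi_i'(v_j)=\xi_i(v_j')=0$. In $W$ there are $2r$ independent vectors and $2r$
independent covectors with any prescribed pairings. We finish as before.
\end{proof}

\begin{theorem}\label{prod}
For each stable weight $\nu$ and each $k$ there is $N$ such that the space
$\cf_kL_n(\nu)$ is the same for all $n\ge N$, and
$$
\cf_kL_n(\nu+\kappa)=\cf_k\bigl(L_n(\nu)\otimes L_n(\kappa)\bigr)
$$
for all $n\ge N$ and all $N$-deep weights $\kappa$ of $G_n$.
\end{theorem}

\begin{proof}
Let all fundamental weights in $\nu$ have depth at most $l$, where $l\ge1$. For
$n\ge l+2$ the value $f_\nu(h)$ is a polynomial in the $l$-corner of $h$, and
this polynomial does not depend on $n$. By Lemma~\ref{corner}, the space
$Y=\cf_kL_n(\nu)$ is the same for all $n\ge k+2l$. Put $d=\dim Y$, $r=dl$, and
$N=k+2r$. The left side of the required equality lies in the right side, so we
have to prove that $Y\cdot\cf_kL_n(\kappa)\subset\cf_kL_n(\nu+\kappa)$.

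Let $Q$ be the derived group of the Levi subgroup associated with the nodes of
depth less than $N$. It is $SL_N\times SL_N$ in case (A) and $SL_N$ otherwise.
As $\kappa$ is $N$-deep, $Q$ fixes the highest weight vector of $L_n(\kappa)$
and the dual covector. Hence $f_\kappa(x^{-1}hx)=f_\kappa(h)$ for $x\in Q$.
For $1\le t\le d$ choose $x_t\in Q$ that permutes the basis of $V_n$ and sends
$e_{\pm j}$ to $e_{\pm((t-1)l+j)}$ for $1\le j\le l$. Then the $l$-corner of
$x_t^{-1}hx_t$ is the $t$th diagonal block of the $r$-corner of $h$.

For $a,b\in G_n$ consider the $d$ functions
$$
y_t^{a,b}(g)=f_\nu(x_t^{-1}agbx_t),\qquad g\in G_k.
$$
They belong to $Y$. By Lemma~\ref{corner}, the $d$ diagonal blocks of the
$r$-corner of $agb$ can be prescribed independently of each other. So for some
pair $(a,b)$ our functions form a basis of $Y$. Then they do so for all $(a,b)$
in a dense open set $\Omega\subset G_n\times G_n$. Now
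$$
y_t^{a,b}(g)\,f_\kappa(agb)=f_{\nu+\kappa}(x_t^{-1}agbx_t).
$$
Thus for $(a,b)\in\Omega$ the product of $Y$ and the function
$g\mapsto f_\kappa(agb)$ lies in $\cf_kL_n(\nu+\kappa)$. These functions span
$\cf_kL_n(\kappa)$, and we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{br}]
Take $N\ge2k$ as in Theorem~\ref{prod}. By Lemma~\ref{lab}, the weight
$\kappa_n(T)$ is $N$-deep. Apply Theorem~\ref{prod} and
Proposition~\ref{stable}. For $\nu=0$ only the latter is needed.
\end{proof}

The following lemma will be used for finite groups.

\begin{lemma}\label{vanish}
Let $g_1,\dots,g_t\in G_k$ act nontrivially on $V_k$. Assume that $\lambda$
involves $\om_{i_1},\dots,\om_{i_t}$ with $i_1<\dots<i_t<n-2k$. Then there is
$f\in\cf_kL_n(\lambda)$ with $f(1)=1$ and $f(g_1)=\dots=f(g_t)=0$.
\end{lemma}

\begin{proof}
We choose columns $u_j$ and rows $\xi_j$ of length $2k$ successively so that
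\begin{equation}\label{eqdet}
\det\bigl(1+(g_j-1)(u_1\xi_1+\dots+u_j\xi_j)\bigr)=0.
\end{equation}
Set $M=1+(g_j-1)(u_1\xi_1+\dots+u_{j-1}\xi_{j-1})$. If $M$ is singular, take
$u_j=0$. Otherwise the determinant is $\det M\cdot(1+\xi_jM^{-1}(g_j-1)u_j)$,
and it can be made zero since $g_j-1\ne0$.

Let $\iota:V_k\to V_n$ and $\pi:V_n\to V_k$ be linear maps with $\pi\iota=1$. In
cases (C) and (D) we require $\pi$ to be adjoint to $\iota$. By Witt's theorem
(or a change of basis), there is $b\in G_n$ such that $bgb^{-1}$ acts as
$1+\iota(g-1)\pi$ for all $g\in G_k$. The rows of $\iota$ and the columns of
$\pi$ with numbers $1,\dots,i_t$ can be prescribed arbitrarily. Indeed, in cases
(C) and (D) these columns amount to the rows $-1,\dots,-i_t$ of $\iota$. More
than $4k$ coordinates remain, and as in Lemma~\ref{corner} they suffice to
achieve $\pi\iota=1$.

Let row $i_j$ of $\iota$ be $\xi_j$, let column $i_j$ of $\pi$ be $u_j$, and let
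the other prescribed rows and columns be zero. Since $\det(1+AB)=\det(1+BA)$,
the minor $f_{\om_{i_j}}(bg_jb^{-1})$ is the determinant in (\ref{eqdet}). So
$f(g)=f_\lambda(bgb^{-1})$ is as required.
\end{proof}

\section{Inductive systems of rational representations}\label{s4}

We begin with two lemmas valid for any chain of groups. For algebraic groups
they also hold if only rational modules are admitted. By a {\em sequence of
modules} we mean a sequence of irreducible $\Gamma_{n_j}$-modules $L_j$ with
$n_j\to\infty$. It is {\em bounded} if $\bigcup_j\Irr_3L_j$ is finite. It
{\em converges} to $\Psi$ if for each $k$ one has $\Irr_kL_j=\Psi_k$ for all
large $j$.

\begin{lemma}\label{indec}
An inductive system $\Psi$ is indecomposable if and only if for each $k$ it
contains a module $L$ with $\Irr_kL=\Psi_k$.
\end{lemma}

\begin{proof}
If such modules exist and $\Psi=\Psi^1\cup\Psi^2$, then one of the two
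subsystems agrees with $\Psi$ for infinitely many $k$, and so equals $\Psi$.

Suppose that no such module exists for some $k$. Each module of $\Psi$ lies on a
path $L_3,L_4,\dots$ with $L_n\in\Psi_n\cap\Irr_nL_{n+1}$. Each path converges
to a subsystem containing it, and this subsystem misses some $A\in\Psi_k$. Let
$\Psi^A$ be the union of all subsystems that miss $A$. Then $\Psi$ is the finite
union of the nonempty $\Psi^A$, and these are proper subsystems.
\end{proof}

\begin{lemma}\label{noeth}
Let $\mathfrak F$ be a family of inductive systems. Assume that every bounded
sequence has a subsequence that converges to some $\Theta\in\mathfrak F$ and
consists of modules of $\Theta$. Then all indecomposable systems belong to
$\mathfrak F$, and the assertions of Theorem~\ref{rat}{\rm(ii)} hold.
\end{lemma}

\begin{proof}
By Lemma~\ref{indec}, an indecomposable system is the limit of a bounded
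sequence. This gives the first claim.

Let $\Psi$ be any system. Suppose that for every $j$ there is an irreducible
$\Gamma_{n_j}$-module $L_j\notin\Psi_{n_j}$ with $n_j\ge j$ and
$\Irr_jL_j\subset\Psi_j$. This sequence is bounded. Take a subsequence and
$\Theta$ as in the assumption. Then $\Theta\subset\Psi$, so the members of the
subsequence lie in $\Psi$, a contradiction. Hence $k(\Psi)$ exists.

If $\Psi^1\supset\Psi^2\supset\dots$, then $\Psi=\bigcap_j\Psi^j$ is an
inductive system since all sets $\Psi^j_n$ are finite. For $k=k(\Psi)$ and large
$j$ we have $\Psi^j_k=\Psi_k$, whence $\Psi^j=\Psi$. Finally, the descending
chain condition implies that every system is a finite union of indecomposable
ones.
\end{proof}

In the rest of the section modules are rational. For large $n$ the highest
weight vector of $L_n(\nu)$ is fixed by $G_k$. So $\cL(\nu)$ contains the
trivial modules, and by (\ref{eqphi}),
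\begin{equation}\label{eqcont}
\Phi^m\subset\Theta(\nu,m,P).
\end{equation}
For the conjugate of $G_k$ acting on $e_{\pm1},\dots,e_{\pm k}$, with $k$ large,
the same vector is a highest weight vector of weight $\nu$. Hence
$L_k(\nu)\in\cL(\nu)_k$. Consequently, there is $n_0=n_0(\nu)$ such that
\begin{equation}\label{eqmem}
L_n(\nu+\kappa_n(T))\in\Theta(\nu,m,P)_n\quad
\text{if }T\notin P\text{ and }n\ge\max(n_0,s(T)).
\end{equation}
The maximum of $\delta$ on $\Theta(\nu,m,P)$ is $\delta(\nu)+m$.

\begin{lemma}\label{gen}
Let $\Theta=\Theta(\nu,m,P)$ and $k\ge3$. For all large $n$ there is
$L\in\Theta_n$ with $\delta(L)=\delta(\nu)+m$ and $\Irr_kL=\Theta_k$. If
$\Theta$ is restricted, $L$ can be chosen $p$-restricted.
\end{lemma}

\begin{proof}
Let $U_0$ be the tensor product of all indecomposable $U\notin P$ with
$s(U)\le k$. As $P$ is prime, $U_0\notin P$. Choose an indecomposable
$T\in\la U_0\ra$ outside $P$, restricted if $\Theta$ is. For an indecomposable
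$U$ with $s(U)\le k$ we have $T\in\la U\ra$ if and only if $U\notin P$. By
Theorem~\ref{br} and (\ref{eqmem}), one can take $L=L_n(\nu+\kappa_n(T))$.
\end{proof}

\begin{proposition}\label{key}
Every bounded sequence $L_j=L_{n_j}(\lambda^j)$ has a subsequence that converges
to some $\Theta=\Theta(\nu,m,P)$ and consists of modules of $\Theta$. If all
$\lambda^j$ are $p$-restricted, $\Theta$ can be chosen restricted.
\end{proposition}

\begin{proof}
The numbers $\delta(\lambda^j)$ are bounded, so $\lambda^j$ is a sum of a
bounded number of fundamental weights. Pass to a subsequence on which this
number is constant and each summand either is a fixed $\om_i$ or $\om_i^*$, or
has depth tending to infinity. Then $\lambda^j=\nu+\kappa^j$, where $\nu$ is a
stable weight, $\kappa^j$ is $N_j$-deep, and $N_j\to\infty$. We may assume that
$\delta(\kappa^j)=m$ is constant. By Lemma~\ref{lab},
$\kappa^j=\kappa_{n_j}(T_j)$ for indecomposable tilting $H_m$-modules $T_j$ with
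$n_j-s(T_j)\to\infty$.

There are countably many tilting modules $U$. By the diagonal process, we may
assume that for each $U$ the statement $T_j\in\la U\ra$ is either true for all
large $j$ or false for all large $j$. Let $P$ consist of the modules $U$ of the
second kind. Since the $T_j$ are indecomposable, $P$ is a proper ideal. By
Lemma~\ref{ideal}(i), it is prime. Theorem~\ref{br} shows that our subsequence
converges to $\Theta(\nu,m,P)$.

By Lemma~\ref{ideal}(ii), $P=\la U_0\ra$ for some $U_0$. As $U_0\in P$, we get
$T_j\notin P$ for large $j$. So $L_j$ lies in $\Theta$ for large $j$ by
(\ref{eqmem}). If the $\lambda^j$ are $p$-restricted, then so is $\nu$, and the
$T_j$ are restricted. For each $U\notin P$ and large $j$ the module $T_j$ lies
in $\la U\ra$ and outside $P$. Hence $\Theta$ is restricted.
\end{proof}

\begin{proposition}\label{uniq}
The system $\Theta(\nu,m,P)$ determines $\nu$ and $m$. If
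$\Theta(\nu,m,P)\subset\Theta(\nu,m,P')$, then $P\supset P'$.
\end{proposition}

\begin{proof}
Let $l$ exceed the depths of all fundamental weights in $\nu$, and let $n$ be
large. Consider the cocharacters $\gamma$ of $G_n$ with
$\gamma(t)e_i=t^{c_i}e_i$, where
$$
c_1>\dots>c_l>0>c_{-l}>\dots>c_{-1},\qquad c_i=0\text{ for }|i|>l.
$$
They are dominant, and the derived group of the centralizer of $\gamma$ is
$G_{n-l}$. The largest $\gamma$-weight of $L_n(\nu)$ is $\la\nu,\gamma\ra$. It
has multiplicity one because $G_{n-l}$ fixes the highest weight vector. In a
group $G_{n'}$, $n'>n$, the cocharacter $\gamma$ is conjugate to the one defined
by the same numbers $c_{\pm1},\dots,c_{\pm l}$. Therefore the $\gamma$-weights
of any $A\in\cL(\nu)_n$ are at most $\la\nu,\gamma\ra$, and this value has
multiplicity at most one. By the table in Section~\ref{s1}, the $\gamma$-weights
of any $B\in\cR(m,P)_n$ are at most $\la m\om_n,\gamma\ra$.

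So the largest $\gamma$-weight occurring in $\Theta(\nu,m,P)_n$ is
$w=\la\nu+m\om_n,\gamma\ra$. The fundamental weights of depth less than $l$ and
the weight $\om_n$ are linearly independent as functions of $\gamma$. This
proves the first claim.

Assume the inclusion, and let $T\notin P$ be indecomposable. For large $n$ the
module $L=L_n(\nu+\kappa_n(T))$ is a composition factor of some $A\otimes B$
with $A\in\cL(\nu)_n$ and $B\in\cR(m,P')_n$. The $\gamma$-weight space of weight
$w$ in $L$ contains the highest weight vector. So it has the $G_{n-l}$-factor
$L_{n-l}(\kappa_{n-l}(T))$. By the above, the same weight space of $A\otimes B$
is the tensor product of a trivial $G_{n-l}$-module and a $G_{n-l}$-submodule of
$B$. Hence $L_{n-l}(\kappa_{n-l}(T))\in\cR(m,P')_{n-l}$, and $T\notin P'$ by
Lemma~\ref{lab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rat}]
The systems $\Theta(\nu,m,P)$ are indecomposable by Lemmas~\ref{indec} and
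\ref{gen}. Lemma~\ref{noeth} and Proposition~\ref{key} show that there are no
others and give (ii). The rest follows from Proposition~\ref{uniq}, since
$P\supset P'$ obviously implies the inclusion of the systems.
\end{proof}

\section{The transfer to an arbitrary field and minimal systems}\label{s5}

From now on $\Gamma_n$ is as in Theorem~\ref{fld}. We use the following theorem
of Steinberg \cite{St} and, for infinite $K$, of Borel and Tits
\cite[\S10]{BT}.

\begin{theorem}\label{sbt}
The irreducible $\Gamma_n$-modules are the modules
$L=\bigotimes_\phi L_n(\lambda_\phi)^\phi$, where $\phi$ runs over the
embeddings of $K$ into $F$ and the weights $\lambda_\phi$ are $p$-restricted and
almost all zero. These weights are determined by $L$.
\end{theorem}

Put $\deg L=\sum_\phi\delta(\lambda_\phi)$. Denote by $\Fr$ the Frobenius
automorphism of $F$.

\begin{lemma}\label{deg}
Let $\mu_\phi$ be dominant weights, almost all zero and not all $p$-restricted.
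Then every composition factor $L$ of $\bigotimes_\phi L_n(\mu_\phi)^\phi$ has
$\deg L<\sum_\phi\delta(\mu_\phi)$.
\end{lemma}

\begin{proof}
Let $\mu_\phi=\mu'+p\mu''$ with $p$-restricted $\mu'$ and $\mu''\ne0$. Set
$\psi=\Fr\circ\phi$. Then
$L_n(\mu_\phi)^\phi\cong L_n(\mu')^\phi\otimes L_n(\mu'')^\psi$. In the unitary
case $L_n(\mu'')$ may have to be replaced by its dual, which does not change
$\delta$. Multiply together the rational modules twisted by $\psi$ and pass to
the composition factors of their product. We get modules of the original form
with a smaller sum $\sum\delta(\mu_\phi)$. Now use induction.
\end{proof}

\begin{lemma}\label{fin}
For all $k$ and $r$ there is $d$, independent of $K$, with the following
property. Let $Z\subset S\subset\Gamma_k$ be a subgroup of order at most $r$.
Let $L$ be an irreducible $\Gamma_n$-module with $n>k$ and $\deg L\ge d$, and
let $Z$ act on $L$ by $\chi$. Then the annihilator of $L$ in $FS$ is generated
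by the elements $z-\chi(z)$, $z\in Z$. In particular, every irreducible
$S$-module on which $Z$ acts by $\chi$ is a composition factor of $L$.
\end{lemma}

\begin{proof}
Let $S\setminus Z=\{g_1,\dots,g_t\}$. It suffices to find a function $f$ in the
coefficient space of $L$ with $f(1)=1$ and all $f(g_j)=0$. Indeed, if
$x=\sum x_gg\in FS$ annihilates $L$, then
$\sum_{z\in Z}\chi(z)x_{hz}=f(h^{-1}x)=0$ for all $h\in S$. We construct $f$ as
a product of coefficients of the factors $L_n(\lambda_\phi)^\phi$, each equal to
1 at the identity.

The elements $\phi(g_j)$ are not central in $G_n$, so they are not scalar on any
nontrivial irreducible rational module. If at least $t$ weights $\lambda_\phi$
are nonzero, we can thus choose the coefficient of the $j$th nontrivial factor
to vanish at $g_j$. Otherwise some $\lambda_\phi$ has
$\delta(\lambda_\phi)\ge d/r$. Being $p$-restricted, it involves at least
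$d/(2pr)$ distinct fundamental weights. For large $d$, Lemma~\ref{vanish}
applies to $\lambda_\phi$ and the elements $\phi(g_j)$. In case (A) we may first
have to replace $L$ by its dual, which does not affect the assertion.
\end{proof}

\begin{lemma}\label{inf}
Let $K$ be infinite and let $L_j$ be a bounded sequence. Then only finitely many
embeddings $\phi$ occur nontrivially in the modules $L_j$, and the numbers
$\deg L_j$ are bounded.
\end{lemma}

\begin{proof}
Let $\theta$ be the maximal root of $G_3$. Only finitely many characters of
$K^*$ occur in the restrictions of the $L_j$ to
$\theta^\vee(K^*)\subset\Gamma_3$. Let $R$ be the finite set of their ratios.
Suppose that $L_n(\lambda)^\phi$ with $\lambda\ne0$ is a tensor factor of some
$L_j$. As $\lambda$ is $p$-restricted, $\lambda-\alpha$ is a weight of
$L_n(\lambda)$ for some simple root $\alpha$. Applying the Weyl group, we find
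two weights whose values on $\theta^\vee$ differ by 1 or 2. So $R$ contains
$t\mapsto\phi(t)$ or $t\mapsto\phi(t)^2$. A field embedding is determined by its
values on squares, which gives the first claim. The set $R$ also contains
$t\mapsto\phi(t)^{2\delta(\lambda)}$. As $K$ is infinite, distinct exponents
give distinct characters, so $\delta(\lambda)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fld}]
Let $K$ be finite. By Lemma~\ref{fin}, a sequence with central character $\chi$
and $\deg L_j\to\infty$ converges to $\cA^\chi$. Such sequences exist for each
$\chi$: take the highest weights $\om_1+\dots+\om_{n-2}$ or
$\om_1+\dots+\om_{n-1}$. So $\cA^\chi$ is an indecomposable inductive system.

For any $K$ consider a system $\Psi=\bigotimes\Theta_\phi^\phi$ as in
(\ref{eqsys}). Given $k$, choose $p$-restricted modules
$L_\phi\in(\Theta_\phi)_n$ as in Lemma~\ref{gen}. Then
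$L=\bigotimes L_\phi^\phi$ is irreducible and $\Irr_kL=\Psi_k$. Hence $\Psi$ is
indecomposable. By Lemma~\ref{deg}, the function $\deg$ is bounded on $\Psi$, so
$\Psi\ne\cA^\chi$. The same lemma shows that for large $n$ the modules of
maximal degree in $\Psi_n$ are exactly the products $\bigotimes L_\phi^\phi$ in
which each $L_\phi\in(\Theta_\phi)_n$ is $p$-restricted and has maximal
$\delta$. By Theorem~\ref{sbt} and Lemma~\ref{gen}, these products determine
each $\Theta_\phi$. By Theorem~\ref{rat}, they determine the triples
$(\nu_\phi,m_\phi,P_\phi)$.

It remains to check the assumption of Lemma~\ref{noeth} for our family. Let
$L_j$ be a bounded sequence. If $K$ is finite and $\deg L_j$ is unbounded, a
subsequence lies in some $\cA^\chi$ and converges to it. In all other cases
$\deg L_j$ is bounded and only finitely many $\phi$ occur (Lemma~\ref{inf}).
Then we apply Proposition~\ref{key} to each tensor factor in turn.
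\end{proof}

\begin{proof}[Proof of Theorem~\ref{min}]
Part (iii) follows from (\ref{eqphi}) and Proposition~\ref{negl}. We prove the
other parts in four steps.

\medskip\noindent
{\em Step 1. If $m<p$ and $m\notin\Delta$, then $\Phi^m\supset\Phi^{m'}$ for
some $m'<m$.}

By Proposition~\ref{negl}, there are indecomposable $T_j\notin P_m$ with
$n_j=s(T_j)\to\infty$. The modules $L_{n_j}(\kappa_{n_j}(T_j))$ lie in $\Phi^m$
and have $\delta<m$ by Lemma~\ref{lab}. By Proposition~\ref{key}, a subsequence
converges to a system $\Theta(\nu,m',P)\subset\Phi^m$, and $m'<m$. Now apply
(\ref{eqcont}).

\medskip\noindent
{\em Step 2. Every inductive system $\Psi$ contains a system listed in
{\rm(i)}.}

By Theorem~\ref{fld} and (\ref{eqcont}), $\Psi$ contains a system
$\bigotimes(\Phi^{m_\phi})^\phi$. (Note that $\cA^\chi$ contains the restriction
of $\Phi^0$ or of $\Phi^1$.) Choose one with the least sum $\sum m_\phi$. Since
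$\Phi^m$ is the limit of the modules $L_n(m\om_n)$, we have
\begin{equation}\label{eqmult}
\Phi^{a+b}\subset\Phi^a\otimes\Phi^b,\qquad
\Phi^{a+pb}=\Phi^a\otimes(\Phi^b)^{\Fr},
\end{equation}
the latter for $a<p$. If some $m_\phi=a+pb$ with $a<p$ and $b>0$, we can
therefore replace $m_\phi$ by $a$ and then add $b$ to $m_{\Fr\circ\phi}$. This
decreases the sum. So all $m_\phi<p$, and $m_\phi\in\Delta$ by Step 1.

\medskip\noindent
{\em Step 3. There are no inclusions between the systems listed in {\rm(i)}.}

Let $m\in\Delta$. All modules of $\Phi^m$ have $\delta\le m<p$, so they are
$p$-restricted. By Proposition~\ref{negl} and Lemma~\ref{lab}, for large $n$ all
modules of $\Phi^m_n$ have $\delta=m$. Hence for large $n$ each
$\Gamma_n$-module of $\bigotimes(\Phi^{m_\phi})^\phi$ has
$\delta(\lambda_\phi)=m_\phi$ for all $\phi$. So distinct families $(m_\phi)$
give systems that are disjoint for large $n$.

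Steps 2 and 3 give the list in (i). A rational system is a system for $K=F$, and
it contains some $\Phi^m$ by Theorem~\ref{rat} and (\ref{eqcont}). If $m_i$ are
the $p$-adic digits of $m$, then $\Phi^m=\bigotimes_i(\Phi^{m_i})^{\Fr^i}$ by
(\ref{eqmult}). So (ii) follows from (i) and Step 1.

\medskip\noindent
{\em Step 4. Complete reducibility.}

Let $x$ lie in the radical of $\End_HX^{\otimes k}$, where $H=H_m$, and let
$y\in\End_HX^{\otimes n}$. Let $y'\in\End_HX^{\otimes k}$ be the partial trace
of $y$ over the other $n-k$ factors. Then $\tr((x\otimes1)y)=\tr(xy')=0$. By
(\ref{eqtr}), $x$ annihilates the multiplicity space of each $T\notin P_m$. So
the modules of $\Phi^m_n$ are completely reducible for $G_k$. For $m\in\Delta$
all their constituents are $p$-restricted, and Theorem~\ref{sbt} completes the
proof.
\end{proof}

\section{Ideals in the group algebras}\label{s6}

Let $S_3\subset S_4\subset\dots$ be finite groups with union $\Gamma$. By
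Zalesskii's theorem \cite{Z1,Z2}, the map $\Psi\mapsto I(\Psi)$ is an
order-reversing bijection from the inductive systems for this chain onto the
proper semiprimitive ideals of $F\Gamma$. In particular, maximal ideals
correspond to minimal systems. We also need the following complement, which is
proved by a standard argument.

\begin{lemma}\label{prim}
The ideal $I(\Psi)$ is primitive if and only if $\Psi$ is indecomposable.
\end{lemma}

\begin{proof}
Primitive ideals are prime, and $I(\Psi^1\cup\Psi^2)=I(\Psi^1)\cap I(\Psi^2)$.
This proves the ``only if'' part.

Let $\Psi$ be indecomposable. By Lemma~\ref{indec}, there are $n_1<n_2<\dots$
and $L_j\in\Psi_{n_j}$ with $\Irr_{n_j}L_{j+1}=\Psi_{n_j}$. Choose primitive
idempotents $x_j\in FS_{n_j}$ with $x_jL_j\ne0$ and
$x_{j+1}\in x_jFS_{n_{j+1}}x_j$. This is possible since $x_jL_{j+1}\ne0$. The
left ideals $I(\Psi)+F\Gamma(1-x_j)$ increase, and they are proper as
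$x_j\notin I(\Psi)$. So there is a simple $F\Gamma$-module annihilated by
$I(\Psi)$ and by no $x_j$. Its annihilator is $I(\Psi')$ for some
$\Psi'\subset\Psi$. As $x_j\notin I(\Psi')$, we get $L_j\in\Psi'_{n_j}$ for all
$j$. Hence $\Psi'=\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ide}]
For finite $K$ take $S_n=\Gamma_n$. Lemma~\ref{fin} shows that
$I(\cA^\chi)=J_\chi$. All assertions now follow from Lemma~\ref{prim} and
Theorems~\ref{fld} and \ref{min}. The field $K$ has $a$ embeddings into $F$, so
the number of maximal ideals is $|\Delta|^a$.

Let $K$ be the infinite union of finite fields $K_3\subset K_4\subset\dots$. In
the unitary case we choose $K_3$ so large that the groups are defined over it.
Denote by $\Gamma_k(K_n)$ the group of $K_n$-points and put
$S_n=\Gamma_n(K_n)$. For an inductive system $\Theta$ for the chain $(\Gamma_n)$
let $\bar\Theta_n$ be the set of $S_n$-composition factors of the modules of
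$\Theta_n$. Then $\bar\Theta$ is an inductive system for $(S_n)$.

Any finite set of irreducible $\Gamma_k$-modules remains irreducible and
pairwise nonisomorphic on $\Gamma_k(K_n)$ for large $n$. Therefore
$\bar\Theta\subset\bar\Theta'$ if and only if $\Theta\subset\Theta'$. Moreover,
for large $n$ each module of $\Theta_k$ is a $\Gamma_k(K_n)$-composition factor
of a module of $\bar\Theta_n$. Hence $I(\bar\Theta)=I(\Theta)$, and by
Lemma~\ref{indec} the system $\bar\Theta$ is indecomposable if $\Theta$ is.
Define $\cA^\chi$ for the chain $(S_n)$ as before. By Lemma~\ref{fin}, it is an
indecomposable system with $I(\cA^\chi)=J_\chi$. It is not minimal. It also
differs from every $\bar\Theta$, since the number of its
$\Gamma_3(K_n)$-composition factors is unbounded as $n$ grows.

It remains to show that each indecomposable system $\Psi$ for $(S_n)$ is
$\cA^\chi$ or $\bar\Theta$ with indecomposable $\Theta$. By Lemma~\ref{indec},
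$\Psi$ is the limit of a sequence of $S_{n_j}$-modules $L_j$. If $\deg L_j$ is
unbounded, then $\Psi=\cA^\chi$ by Lemma~\ref{fin}. Otherwise we can write
$$
L_j=\bigotimes_{i=1}^tL_{n_j}(\lambda_{ij})^{\phi_{ij}}
$$
with fixed $t$ and bounded $\delta(\lambda_{ij})$. Extend the embeddings
$\phi_{ij}$ to $K$ (to $K'$ in the unitary case). This field is countable and
each of its elements has finitely many conjugates. So on a subsequence the
$\phi_{ij}$ converge pointwise to embeddings $\phi_i$, not necessarily distinct.
By Proposition~\ref{key}, we may also assume that the modules
$L_{n_j}(\lambda_{ij})$ converge to rational systems $\Theta_i$. Then
$\Psi=\bar\Theta$ for $\Theta=\bigotimes_i\Theta_i^{\phi_i}$. By
Theorem~\ref{fld}, $\Theta$ is a finite union of indecomposable systems. As
$\Psi$ is indecomposable, $\Theta$ can be replaced by one of them.
\end{proof}

\end{document}
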